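\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An exact comparison criterion for exclusion sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
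Forsstr\"om~\cite{F} showed that, when the total rate at each vertex is at most one, no sequence of graphs is more exclusion sensitive than the complete graphs. For two arbitrary sequences of graphs with arbitrary rates, we give a necessary and sufficient condition for one to be more sensitive, or more stable, than the other. The condition involves only the random walk of a single particle. This answers the general comparison question raised in~\cite{BGS}. We also determine when the converse of Forsstr\"om's theorem holds, both for all Boolean functions and for monotone ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Following Benjamini, Kalai and Schramm~\cite{BKS}, resample each input bit of a Boolean function with probability $\varepsilon$. A sequence of functions is \emph{noise sensitive} if, for every $\varepsilon>0$, the old and the new output are asymptotically uncorrelated. It is \emph{noise stable} if the probability that they differ tends to zero with $\varepsilon$, uniformly along the sequence. Broman, Garban and Steif~\cite{BGS} replaced the resampling by a symmetric exclusion process on a graph. The resulting notions depend on the graph, and our aim is to describe this dependence exactly.

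A \emph{network} on a finite set $V$ assigns a rate $a(u,v)=a(v,u)\ge0$ to each pair of distinct vertices. We write $a(v)=\sum_{u\ne v}a(u,v)$. A graph $G$ with rate $\alpha$ is the network equal to $\alpha$ on the edges of $G$ and to $0$ elsewhere. In the exclusion process $X$ on $a$, every vertex holds a marble that is black (value $1$) or white (value $0$), and the marbles at $u$ and $v$ trade places at rate $a(u,v)$. The initial colors are independent, and each is black with probability $p\in(0,1)$. We call their joint law $\pi$, and set $\sigma=4p(1-p)$. In Theorems~\ref{thm:main} and~\ref{thm:monotone}, Corollary~\ref{cor:complete} and Example~\ref{ex} we take $p=1/2$, as in~\cite{BGS,F}, so that $\sigma=1$.

\begin{definition}[\cite{BGS}]
Let $X^{(n)}$ be the exclusion process on a network $a_n$ on $V_n$. A sequence $f_n\colon\{0,1\}^{V_n}\to\{0,1\}$ is \emph{exclusion sensitive} (XS) for $(a_n)$ if
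\[
\lim_{n\to\infty}\Cov\bigl(f_n(X_0^{(n)}),f_n(X_1^{(n)})\bigr)=0,
\]
and \emph{exclusion stable} (XStable) for $(a_n)$ if
\[
\lim_{t\to0}\limsup_{n\to\infty}P\bigl(f_n(X_0^{(n)})\ne f_n(X_t^{(n)})\bigr)=0.
\]
For the complete graph on $V_n$ with rate $1/|V_n|$, which we denote by $\sk_n$, these properties are called CGXS and CGXStable.
\end{definition}

Answering Question~1.11 of~\cite{BGS}, Forsstr\"om~\cite{F} proved that if the graphs $G_n$ are connected and $\alpha_n\le1/\max_v\deg v$, then
\begin{equation}\label{eq:F}
\text{XS for }(G_n,\alpha_n)\ \Rightarrow\ \text{CGXS},\qquad
\text{CGXStable}\ \Rightarrow\ \text{XStable for }(G_n,\alpha_n).
\end{equation}
The same paper shows that, at a fixed rate, adding edges preserves sensitivity and deleting edges preserves stability. In the remark after their question, Broman, Garban and Steif ask more generally when one sequence of graphs is more sensitive, or more stable, than another.

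Our answer is in terms of a single marble. Its random walk has generator $-L_a$, where $L_a$ is the symmetric matrix with quadratic form
\[
D_a(\phi)=\sum_{\{u,v\}}a(u,v)\bigl(\phi(u)-\phi(v)\bigr)^2,\qquad \phi\colon V\to\R.
\]
The transition probabilities at time $t$ form a new network, $a[t](u,v)=e^{-tL_a}(u,v)$.

\begin{definition}
For two networks $a,b$ on $V$, let
\[
\Theta_{a,b}(t)=\max\bigl\{\sigma D_{a[t]}(\phi)\ :\ \phi\colon V\to[0,1],\ \sigma D_b(\phi)\le1\bigr\}.
\]
We write $(a_n)\preceq(b_n)$ if $\lim_{t\to0}\limsup_{n\to\infty}\Theta_{a_n,b_n}(t)=0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G_n$ and $G_n'$ be connected graphs on $V_n$, where $|V_n|\to\infty$. Let $a_n$ and $b_n$ be the networks $(G_n,\alpha_n)$ and $(G_n',\alpha_n')$, with arbitrary positive rates. The following are equivalent.
\begin{enumerate}
\item[(i)] Every sequence of Boolean functions that is XS for $(a_n)$ is XS for $(b_n)$.
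\item[(ii)] Every sequence of Boolean functions that is XStable for $(b_n)$ is XStable for $(a_n)$.
\item[(iii)] $(a_n)\preceq(b_n)$.
\end{enumerate}
If $\sup_n\max_v a_n(v)<\infty$, they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] There is $C<\infty$ with $D_{a_n}(\phi)\le C(D_{b_n}(\phi)+1)$ for all $n$ and all $\phi\colon V_n\to[0,1]$.
\end{enumerate}
\end{theorem}

Since $D_{a[t]}\le tD_a$, condition (iii) holds whenever $D_{a_n}\le CD_{b_n}$. Both theorems of~\cite{F} are of this kind, with $C=2$ and $C=1$. Taking one of the two sequences to be complete, we obtain the exact range of~\eqref{eq:F} and of its converse. We write $\partial S$ for the set of edges leaving $S$.

\begin{corollary}\label{cor:complete}
Let $G_n$ be connected graphs with $|V_n|\to\infty$, and let $\alpha_n>0$.
\begin{enumerate}
\item[(a)] Each implication in~\eqref{eq:F} holds if and only if $\alpha_n\max_v\deg v$ is bounded.
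\item[(b)] Suppose that $\alpha_n\le1/\max_v\deg v$. The converse of each implication in~\eqref{eq:F} holds if and only if there are $\delta>0$ and $M<\infty$ such that $\alpha_n|\partial S|\ge\delta|S|$ for all $n$ and all $S\subseteq V_n$ with $M\le|S|\le|V_n|/2$.
\end{enumerate}
\end{corollary}

In particular, connected graphs of bounded degree with $\alpha_n=1/\max_v\deg v$ have the same sensitive sequences as the complete graphs exactly when they are expanders. The next example shows that the order $\preceq$ is strictly weaker than domination of Dirichlet forms, in two different ways.

\begin{example}\label{ex}
(a) Attach a pendant vertex to $K_{n-1}$ and use the rate $1/n$. The spectral gap tends to zero, while that of $\sk_n$ is one. By Corollary~\ref{cor:complete}, the two sequences nevertheless have the same sensitive and the same stable functions.

(b) Let $a_n$ be the $n$-cycle with rate $\alpha_n$. Let $b_n$ join all vertices at distance at most $\ell_n<n/2$ on the cycle, with rate $\alpha_n/\ell_n^3$. Assume that $\ell_n\to\infty$ and $r_n=\alpha_n/\ell_n^2\to\infty$. At frequency $\theta\in[-\pi,\pi]$, the eigenvalues of $L_{a_n}$ and $L_{b_n}$ are, up to absolute constants, $\alpha_n\theta^2$ and $\min(\alpha_n\theta^2,r_n)$. Hence $D_{b_n}\le CD_{a_n}$ and $D_{a_n[t]}\le C(t+1/r_n)D_{b_n}$. The two sequences therefore have the same sensitive and the same stable functions, although a given marble jumps $\ell_n^2$ times as often in the first as in the second.
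\end{example}

We deduce Theorem~\ref{thm:main} from the following result, in which nothing is assumed about the networks or the densities.

\begin{theorem}\label{thm:general}
Let $a_n,b_n$ be networks on $V_n$, let $p_n\in(0,1)$, and put
\[
m_n=\sigma_n\sum_{v\in V_n}\min(1,a_n(v)).
\]
\begin{enumerate}
\item[(a)] XStable for $(b_n)$ implies XStable for $(a_n)$ if and only if $(a_n)\preceq(b_n)$.
\item[(b)] XS for $(a_n)$ implies XS for $(b_n)$ if and only if $(a_n)\preceq(b_n)$ holds along every subsequence on which $m_n\to\infty$.
\end{enumerate}
\end{theorem}

Subsequences appear in (b) because, where $m_n$ is bounded, only functions with vanishing variance are sensitive (Lemma~\ref{lem:active}).

For monotone functions, CGXS is equivalent to noise sensitivity and CGXStable to noise stability~\cite[Theorems~1.12 and~1.16, Corollary~1.15]{BGS}. Our last result identifies all networks with $a_n(v)\le1$ that can replace the complete graphs in these statements. Equivalently, it tells when~\eqref{eq:F} can be reversed for monotone functions. Let $0=\lambda_1(a)\le\lambda_2(a)\le\cdots$ be the eigenvalues of $L_a$.

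\begin{theorem}\label{thm:monotone}
Let $a_n$ be networks with $\max_va_n(v)\le1$ and $|V_n|\to\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every noise sensitive sequence of monotone Boolean functions is XS for $(a_n)$.
\item[(ii)] Every sequence of monotone Boolean functions that is XStable for $(a_n)$ is noise stable.
\item[(iii)] There is a fixed $k$ with $\liminf_n\lambda_k(a_n)>0$.
\end{enumerate}
\end{theorem}

Besides~\cite{BGS,F}, the closest earlier work compares exclusion and interchange processes on a graph with those on the complete graph. Such comparisons are due to Alon and Kozma~\cite{AK}, Hermon and Salez~\cite{HS}, Hermon, Kozma and Salez~\cite{HKS} and Alon~\cite{A}, all building on the octopus inequality of~\cite{CLR}. In particular, when the spectral gap is bounded away from zero, the ``if'' part of Corollary~\ref{cor:complete}(b) can be deduced from~\cite[Theorem~1.7]{A}. Amir and Ghosh~\cite{AG} compare notions of sensitivity on the symmetric group, and~\cite{F2} studies the existence of sensitive and stable sequences for reversible Markov chains.

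Section~\ref{sec:prelim} contains notation and three elementary lemmas. In Section~\ref{sec:upper} we bound the effect of the exclusion process on a function of small energy by $\Theta_{a,b}$, and in Section~\ref{sec:lower} we prove a converse bound. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:complete} and Theorem~\ref{thm:monotone} in Section~\ref{sec:complete}.

\section{Dirichlet forms, sensitivity and stability}\label{sec:prelim}

Functions on $V$ carry the inner product of the counting measure, and $e_v$ is the indicator of $v$. Functions on $\{0,1\}^V$ carry the inner product of $L^2(\pi)$. Inequalities between self-adjoint operators are inequalities of quadratic forms.

Let $\tau_{uv}$ be the operator on $L^2(\pi)$ that exchanges the coordinates $u$ and $v$, and let $\nabla_{uv}=I-\tau_{uv}$. Then $\nabla_{uv}/2$ is an orthogonal projection. The exclusion process on $a$ has generator $-\Delta_a$, where $\Delta_a=\sum_{\{u,v\}}a(u,v)\nabla_{uv}$. For a real function $f$ on $\{0,1\}^V$, put
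\begin{gather*}
h_f(u,v)=\langle f,\nabla_{uv}f\rangle=\tfrac12\|\nabla_{uv}f\|^2,\qquad
\cE_a(f)=\langle f,\Delta_af\rangle=\sum_{\{u,v\}}a(u,v)h_f(u,v),\\
\cC_a(f,t)=\Cov(f(X_0),f(X_t)),\qquad
\cN_a(f,t)=\langle f,(I-e^{-t\Delta_a})f\rangle=\tfrac12\E(f(X_0)-f(X_t))^2,
\end{gather*}
with $h_f(u,u)=0$. We use the notation $L_w$ and $\Delta_w$ also for symmetric weights $w$ of either sign.

By the spectral theorem, $\cC_a(f,t)$ is nonnegative, nonincreasing and log-convex in $t$, and $\cN_a(f,t)$ is nondecreasing and at most $t\cE_a(f)$. We call a uniformly bounded sequence of real functions XS if $\cC_{a_n}(f_n,1)\to0$, and XStable if $\lim_{t\to0}\limsup_n\cN_{a_n}(f_n,t)=0$. For Boolean functions this agrees with the earlier definition. By log-convexity and monotonicity, an XS sequence satisfies $\cC_{a_n}(f_n,t)\to0$ for every $t>0$. In the definitions of XStable and of $\preceq$ we may replace $\limsup_n$ by $\sup_n$, since for each $n$ the quantity involved decreases to zero as $t\downarrow0$.

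\begin{lemma}\label{lem:orth}
If $(f_n)$ is XS and $(g_n)$ is XStable for the same networks, then $\Cov(f_n,g_n)\to0$. The same holds for a noise sensitive and a noise stable sequence.
\end{lemma}

\begin{proof}
Write $I=e^{-t\Delta_a}+(I-e^{-t\Delta_a})$ and apply the Cauchy--Schwarz inequality to each term. This gives
\[
|\Cov(f,g)|\le\cC_a(f,t)^{1/2}\|g\|+\|f\|\,\cN_a(g,t)^{1/2}.
\]
Let $n\to\infty$ and then $t\to0$. The argument applies to any reversible Markov semigroup, including resampling with probability $1-e^{-t}$.
\end{proof}

The next lemma turns real functions into Boolean ones.

\begin{lemma}\label{lem:level}
Let $g_n\colon\{0,1\}^{V_n}\to[0,1]$ satisfy $\cE_{b_n}(g_n)\le1$, and let $J_n\subseteq[0,1]$ have Lebesgue measure at least $\eta>0$. Then there are $r_n\in J_n$ such that $(\one_{g_n>r_n})$ is XStable for $(b_n)$.
\end{lemma}

\begin{proof}
For any network $b$ and any $g$ with values in $[0,1]$,
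\begin{equation}\label{eq:level}
\cN_b(g,t)\le\int_0^1\cN_b(\one_{g>r},t)\,dr=\tfrac12\E|g(X_0)-g(X_t)|\le\cN_b(g,t)^{1/2}.
\end{equation}
Hence $\sum_{j\ge1}2^j\cN_{b_n}(\one_{g_n>r},16^{-j})$ has integral at most one, and it is at most $1/\eta$ at some $r_n\in J_n$. So $\sup_n\cN_{b_n}(\one_{g_n>r_n},16^{-j})\le2^{-j}/\eta$ for every $j$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $a,b$ be networks on $V$ and let $t>0$.
\begin{enumerate}
\item[(a)] $D_{a[t]}\le tD_a$. If $2t\max_va(v)\le1$, then also $D_{a[t]}\ge tD_a/2$.
\item[(b)] $D_{a[t]}(e_v)=1-e^{-tL_a}(v,v)\ge\frac14\min(1,ta(v))$.
\item[(c)] $\sigma D_{a[t]}(\phi)\le\Theta_{a,b}(t)(\sigma D_b(\phi)+1)$ for all $\phi\colon V\to[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_{a[t]}=I-e^{-tL_a}$ and $\|L_a\|\le2\max_va(v)$, which gives (a). Since $1-e^{-z}\ge z-z^2/2$ for $z\ge0$ and $\|L_ae_v\|^2\le2a(v)^2$, we have $D_{a[t]}(e_v)\ge sa(v)-s^2a(v)^2$ for every $s\in[0,t]$. For (b), choose $s$ with $sa(v)=\frac12\min(1,ta(v))$. For (c), apply the definition of $\Theta_{a,b}$ to $\phi/(\sigma D_b(\phi)+1)^{1/2}$.
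\end{proof}

\section{From one marble to many}\label{sec:upper}

The sufficiency of our criterion rests on the following estimate.

\begin{proposition}\label{prop:upper}
For all networks $a,b$ on $V$, all $p\in(0,1)$ and $t>0$, and all $f\colon\{0,1\}^V\to[0,1]$,
\[
\cN_a(f,t)\le405\,\Theta_{a,b}(t)\,(\cE_b(f)+1).
\]
\end{proposition}

The proof has two parts. We first bound $\cN_a(f,t)$ by a weighted sum of the numbers $h_f(u,v)$. We then show that, up to constants, these numbers are the mean squared increments of a bounded random function on $V$. Both parts start from an identity for three vertices. We write $\{A,B\}=AB+BA$ for operators $A,B$.

\begin{lemma}\label{lem:three}
For distinct $o,u,v\in V$,
\begin{equation}\label{eq:three}
\{\nabla_{ou},\nabla_{ov}\}=\nabla_{ou}+\nabla_{ov}-\nabla_{uv}.
\end{equation}
For every $f$, the function $\sqrt{h_f}$ satisfies the triangle inequality. Moreover, if $o\in V$ and $\xi\colon V\to\R$ has sum zero, then
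\begin{equation}\label{eq:negtype}
\frac12\sum_{u,v\in V}\xi(u)\xi(v)h_f(u,v)\le\sum_{u\in V}\xi(u)^2h_f(o,u).
\end{equation}
\end{lemma}

\begin{proof}
Two of any three marbles have the same color, so the alternating sum over the permutations of $\{o,u,v\}$ acts as zero:
\[
I-\tau_{ou}-\tau_{ov}-\tau_{uv}+\tau_{ou}\tau_{ov}+\tau_{ov}\tau_{ou}=0.
\]
This is~\eqref{eq:three}. With $h=h_f$, it gives
\begin{equation}\label{eq:gram}
2\langle\nabla_{ou}f,\nabla_{ov}f\rangle=h(o,u)+h(o,v)-h(u,v).
\end{equation}

As $\nabla_{uv}=\tau_{ou}\nabla_{ov}\tau_{ou}$ and $\tau_{ou}\nabla_{ou}=-\nabla_{ou}$, we have $\nabla_{ou}(\nabla_{ov}-\nabla_{uv})\nabla_{ou}=0$. Multiplying~\eqref{eq:three} by $\nabla_{ou}$ on both sides therefore gives $\nabla_{ou}\nabla_{ov}\nabla_{ou}=\nabla_{ou}$. So the product of the projections $\nabla_{ou}/2$ and $\nabla_{ov}/2$ has norm at most $1/2$. The left side of~\eqref{eq:gram} is thus at most $\|\nabla_{ou}f\|\|\nabla_{ov}f\|=2\sqrt{h(o,u)h(o,v)}$ in absolute value. This yields the triangle inequality.

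Finally, by~\eqref{eq:gram} and $\|\nabla_{ou}f\|^2=2h(o,u)$,
\[
0\le\Bigl\|\sum_{u\ne o}\xi(u)\nabla_{ou}f\Bigr\|^2
=\frac12\sum_{u,v}\xi(u)\xi(v)\bigl(h(o,u)+h(o,v)-h(u,v)\bigr)+\sum_u\xi(u)^2h(o,u).
\]
Since $\xi$ has sum zero, this is~\eqref{eq:negtype}.
\end{proof}

The next lemma is an inequality of Efron--Stein type, and it is what allows unbounded rates. It is an equality on linear functions. It complements the bound $\Delta_{a[t]}\le t\Delta_a$ of~\cite[Proposition~3]{HKS}.

\begin{lemma}\label{lem:ES}
For every network $a$ and $t\ge0$, we have $I-e^{-t\Delta_a}\le\Delta_{a[t]}$. That is, $\cN_a(f,t)\le\cE_{a[t]}(f)$ for all $f$.
\end{lemma}

\begin{proof}
Every symmetric matrix with zero row sums is $L_w$ for a unique signed weight $w$. Define a linear map on these matrices by $\Lambda(L_w)=\Delta_w$. We claim that for any two networks $a,c$,
\begin{equation}\label{eq:anti}
\Lambda(\{L_a,L_c\})\le\{\Delta_a,\Delta_c\}.
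\end{equation}
Both sides are bilinear and the rates are nonnegative, so we may assume that $a$ and $c$ are single edges of rate one. If the edges coincide, both sides equal $4\Delta_a$. If they share one vertex, the two sides are equal by~\eqref{eq:three}. Indeed, $L_w$ is the restriction of $\Delta_w$ to configurations with one black marble, so~\eqref{eq:three} holds for the matrices $L_w$ as well. If the edges are disjoint, the left side is zero and the right side is twice a product of commuting nonnegative operators. This proves~\eqref{eq:anti}.

Let $Y_t=I-\Delta_{a[t]}$. Since $\frac{d}{dt}L_{a[t]}=L_a-\frac12\{L_a,L_{a[t]}\}$, applying~\eqref{eq:anti} with $c=a[t]$ gives
\[
\frac{d}{dt}Y_t\le-\Delta_a+\tfrac12\{\Delta_a,\Delta_{a[t]}\}=-\tfrac12\{\Delta_a,Y_t\}.
\]
Hence $e^{t\Delta_a/2}Y_te^{t\Delta_a/2}$ is nonincreasing. It equals $I$ at $t=0$, and so $Y_t\le e^{-t\Delta_a}$.
\end{proof}

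The random function will be obtained by duality from the following lemma, whose constant we have not tried to optimize.

\begin{lemma}\label{lem:dual}
If two networks satisfy $L_a\le L_b$, then $\cE_a(f)\le360\,\cE_b(f)$ for all $f$.
\end{lemma}

\begin{proof}
By continuity we may assume that all rates of $b$ are positive. Write $h=h_f$ and $d=\sqrt h$, and set
\[
\varepsilon=\tfrac1{18},\qquad \kappa=\tfrac{36}{17},\qquad w=b-\varepsilon a,\qquad c=a+b,\qquad L=L_w,\qquad R_s=(L+s)^{-1}\quad(s>0).
\]
Then $0\le L_a\le L_c\le2L_b\le\kappa L$. Since $\lambda/(\lambda+s)^2\le1/(4s)$ for $\lambda\ge0$,
\begin{equation}\label{eq:res}
\|sR_s\|\le1,\qquad R_sL_aR_s\le R_sL_cR_s\le\frac{\kappa}{4s}I.
\end{equation}
For a family $T=(T_s)_{s>0}$ of matrices, let $\|T\|_*^2=\int_0^\infty\sum_{x,y\in V}T_s(x,y)^2\,ds$.

\emph{Step 1: reduction to a resolvent estimate.}
The vector $LR_se_x=e_x-sR_se_x$ has sum zero. Apply~\eqref{eq:negtype} to it with $o=x$, sum over $x$ and integrate over $s$. As $\int_0^\infty(LR_s)^2\,ds=L$, we get
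\begin{equation}\label{eq:step1}
\varepsilon\cE_a(f)-\cE_b(f)=\frac12\sum_{u,v}L(u,v)h(u,v)\le\|T\|_*^2,\qquad\text{where } T_s(x,y)=s\,d(x,y)R_s(x,y).
\end{equation}

\emph{Step 2: dividing each edge between its endpoints.}
Choose a spanning tree of $V$ with probability proportional to the product of its $c$-weights, and root it at a fixed vertex. Let $q(u,v)$ be the probability that $v$ is the parent of $u$, so that $\sum_vq(u,v)\le1$. Kirchhoff's formula~\cite[Section~4.2]{LP} states that
\[
q(u,v)+q(v,u)=c(u,v)r(u,v),\qquad r(u,v)=\langle e_v-e_u,L_c^{-1}(e_v-e_u)\rangle,
\]
where inverses are taken on functions with sum zero. For ordered pairs $u\ne v$, define
\[
\vec c(u,v)=\frac{q(u,v)}{r(u,v)},\qquad
\vec w(u,v)=\vec c(u,v)\frac{w(u,v)}{c(u,v)},\qquad
\omega(u)=\sum_{v\ne u}\vec c(u,v)\frac{w(u,v)^2}{c(u,v)^2}h(u,v).
\]
Then $\vec c(u,v)+\vec c(v,u)=c(u,v)$, and likewise for $w$. Since $(b-\varepsilon a)^2\le(b+a)(b+\varepsilon^2a)$,
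\begin{equation}\label{eq:W}
W:=\sum_u\omega(u)\le\cE_b(f)+\varepsilon^2\cE_a(f).
\end{equation}
Write $[g]_{uv}=g(v)-g(u)$, and let
\[
M_s(u,y)=\sum_{v\ne u}|\vec w(u,v)|\,d(u,v)\,\bigl|[R_se_y]_{uv}\bigr|.
\]
We have $\int_0^\infty\sum_y[R_se_y]_{uv}^2\,ds=\langle e_v-e_u,L^{-1}(e_v-e_u)\rangle\le\kappa r(u,v)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:M}
\|M\|_*^2\le\sum_u\omega(u)\sum_{v\ne u}\vec c(u,v)\,\kappa r(u,v)\le\kappa W.
\end{equation}

\emph{Step 3: the bound on $T$.}
For functions $\rho,g,g'$ on $V$, the product rule $[\rho g]_{uv}=g(u)[\rho]_{uv}+\rho(v)[g]_{uv}$ gives
\[
\langle(L+s)g',\rho g\rangle-\langle\rho g',(L+s)g\rangle
=\sum_{u\ne v}\vec w(u,v)[\rho]_{uv}\bigl(g(u)[g']_{uv}-g'(u)[g]_{uv}\bigr).
\]
Take $\rho=\rho_x=d(x,\cdot)$, $g=R_se_x$ and $g'=R_se_y$. The left side is then $d(x,y)R_s(x,y)$. Let $P_s=s(L_b+s)^{-1}$ and $S_s=sR_s-P_s$. We obtain $T=T^1+T^2-T^3$, where
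\begin{align*}
T^1_s(x,y)&=\sum_{u\ne v}\vec w(u,v)[\rho_x]_{uv}\,P_s(x,u)\,[R_se_y]_{uv},\\
T^2_s(x,y)&=\sum_{u\ne v}\vec w(u,v)[\rho_x]_{uv}\,S_s(x,u)\,[R_se_y]_{uv},\\
T^3_s(x,y)&=\sum_{u\ne v}\vec w(u,v)[\rho_x]_{uv}\,sR_s(y,u)\,[R_se_x]_{uv}.
\end{align*}
By Lemma~\ref{lem:three}, $|[\rho_x]_{uv}|\le d(u,v)$.

The matrix $P_s$ has nonnegative entries and norm one, and $|T^1_s|\le P_sM_s$ entrywise. So $\|T^1\|_*\le\|M\|_*$. Row $x$ of $T^3_s$ is the image under $sR_s$ of a vector whose $u$th entry has absolute value at most $M_s(u,x)$. So $\|T^3\|_*\le\|M\|_*$.

For $T^2$, let $\psi$ be a unit vector. By the Cauchy--Schwarz inequality and~\eqref{eq:res},
\[
\Bigl(\sum_yT^2_s(x,y)\psi(y)\Bigr)^2\le D_c(R_s\psi)\sum_u\omega(u)S_s(x,u)^2\le\frac{\kappa}{4s}\sum_u\omega(u)S_s(x,u)^2.
\]
Thus $\sum_{x,y}T^2_s(x,y)^2\le\frac{\kappa}{4s}\sum_u\omega(u)\|S_se_u\|^2$. The resolvent identity gives $S_s=\varepsilon sR_sL_a(L_b+s)^{-1}$. Using~\eqref{eq:res} and $L_a\le L_b$,
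\[
\|S_se_u\|^2\le\varepsilon^2s^2\,\|R_sL_a^{1/2}\|^2\,\|L_a^{1/2}(L_b+s)^{-1}e_u\|^2\le\frac{\varepsilon^2\kappa s}{4}\langle e_u,L_b(L_b+s)^{-2}e_u\rangle.
\]
Since $\int_0^\infty L_b(L_b+s)^{-2}\,ds\le I$, it follows that $\|T^2\|_*^2\le\varepsilon^2\kappa^2W/16$.

Together with~\eqref{eq:M}, these bounds give $\|T\|_*\le(2\sqrt\kappa+\varepsilon\kappa/4)\sqrt W\le3\sqrt W$. By~\eqref{eq:step1} and~\eqref{eq:W}, $(\varepsilon-9\varepsilon^2)\cE_a(f)\le10\,\cE_b(f)$, and $\varepsilon-9\varepsilon^2=1/36$.
\end{proof}

The proof of the next lemma uses the duality argument of Linial, London and Rabinovich~\cite{LLR} and Schoenberg's Gaussian kernel~\cite{S}.

\begin{lemma}\label{lem:profile}
For every $f\colon\{0,1\}^V\to[0,1]$ there is a random function $\phi\colon V\to[0,1]$ such that, for all $u,v\in V$,
\[
\tfrac19h_f(u,v)\le\sigma\,\E(\phi(u)-\phi(v))^2\le45\,h_f(u,v).
\]
\end{lemma}

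\begin{proof}
Write $h=h_f$. The arrays $k(u,v)=\|\Phi(u)-\Phi(v)\|^2$, where $\Phi$ maps $V$ to a Euclidean space, form a closed convex cone. We claim that it meets the box $\{k:h\le k\le360h\}$. If not, there is a signed weight $w$ such that $\sum_{\{u,v\}}w(u,v)k(u,v)$ is nonnegative on the cone and negative on the box. Let $b$ and $a$ be the positive and negative parts of $w$. The first property gives $L_a\le L_b$. The second, with $k=360h$ where $w>0$ and $k=h$ elsewhere, gives $360\,\cE_b(f)<\cE_a(f)$. This contradicts Lemma~\ref{lem:dual}.

Fix $\Phi$ with $h\le k\le360h$. Let $\Gamma$ be a standard Gaussian vector, let $U$ be independent and uniform on the circle, and put
\[
\phi(v)=\tfrac12+\tfrac12\cos\bigl(U+\sigma^{-1/2}\langle\Gamma,\Phi(v)\rangle\bigr).
\]
Then $\sigma\E(\phi(u)-\phi(v))^2=\frac\sigma4\bigl(1-e^{-k(u,v)/(2\sigma)}\bigr)$, which is at most $k(u,v)/8\le45h(u,v)$. As $f$ takes values in $[0,1]$, we have $h(u,v)\le\frac12\pi(x(u)\ne x(v))=\sigma/4$. The lower bound now follows from $k\ge h$ and $1-e^{-z}\ge\frac{15}{16}z$ for $0\le z\le\frac18$.
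\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
By Lemmas~\ref{lem:ES}, \ref{lem:profile} and~\ref{lem:one}(c),
\[
\cN_a(f,t)\le\cE_{a[t]}(f)\le9\,\E[\sigma D_{a[t]}(\phi)]\le9\,\Theta_{a,b}(t)\bigl(\E[\sigma D_b(\phi)]+1\bigr)\le9\,\Theta_{a,b}(t)(45\,\cE_b(f)+1).\qedhere
\]
\end{proof}

\section{Test functions}\label{sec:lower}

Proposition~\ref{prop:upper} has the following converse.

\begin{proposition}\label{prop:lower}
If $\Theta_{a,b}(t)\ge\delta$, where $0<\delta\le1$, then there is $g\colon\{0,1\}^V\to[0,1]$ with $\cE_b(g)\le1$ and $\cN_a(g,t)\ge\delta^2/440$.
\end{proposition}

Let $\gamma_t$ be the product of the transpositions carried out by the process on $a$ up to time $t$. Thus $X_t=X_0\circ\gamma_t$, and $\gamma_t$ is independent of $X_0$.

\begin{lemma}\label{lem:Z}
For $\phi\colon V\to[0,1]$, let $Z=\|\phi\circ\gamma_t-\phi\|^2$ and $q=D_{a[t]}(\phi)$. Then $\E Z=2q$ and $\Var Z\le4q$.
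\end{lemma}

\begin{proof}
Let $\psi_s=e^{-(t-s)L_a}\phi$. The process $M_s=\langle\phi\circ\gamma_s,\psi_s\rangle$, $0\le s\le t$, is a martingale, and $Z=2\|\phi\|^2-2M_t$. Since $M_0=\|\phi\|^2-q$, we get $\E Z=2q$. An exchange across $\{u,v\}$ at time $s$ changes $M$ by at most $|\psi_s(u)-\psi_s(v)|$. The variance of $M_t$ is the expected sum of the squared jumps, so
\[
\Var M_t\le\int_0^tD_a(\psi_s)\,ds=\tfrac12\langle\phi,(I-e^{-2tL_a})\phi\rangle\le q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $\phi\colon V\to[0,1]$ with $\sigma D_b(\phi)\le1$ and $\sigma q\ge\delta$, where $q=D_{a[t]}(\phi)$. Let $F(x)=e^{i\langle\phi,x\rangle}$, with real part $F_1$ and imaginary part $F_2$. Exchanging $u$ and $v$ changes $F$ by at most $|\phi(u)-\phi(v)|$, and only on the event $x(u)\ne x(v)$, which has probability $\sigma/2$. Hence $\cE_b(F_j)\le\sigma D_b(\phi)/4\le1$ for $j=1,2$.

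For $|z|\le1$, we have $|1-p+pe^{iz}|^2=1-\sigma\sin^2(z/2)\le e^{-\sigma z^2/5}$. Also,
\[
F(X_t)\overline{F(X_0)}=\exp\bigl(i\langle\phi\circ\gamma_t^{-1}-\phi,X_0\rangle\bigr),\qquad\|\phi\circ\gamma_t^{-1}-\phi\|^2=Z.
\]
Conditioning on $\gamma_t$, we obtain
\[
\cN_a(F_1,t)+\cN_a(F_2,t)=1-\operatorname{Re}\E\bigl[F(X_t)\overline{F(X_0)}\bigr]\ge\E\bigl[1-e^{-\sigma Z/10}\bigr].
\]
By Lemma~\ref{lem:Z} and the one-sided Chebyshev inequality, $P(Z>q)\ge q/(4+q)\ge\delta/5$. On this event, $1-e^{-\sigma Z/10}\ge\delta/11$. So $\cN_a(F_j,t)\ge\delta^2/110$ for some $j$, and we take $g=(1+F_j)/2$.
\end{proof}

Lemma~\ref{lem:Z} also explains the role of the numbers $m_n$ in Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:active}
Consider the exclusion processes on $(a_n)$ with densities $(p_n)$.
\begin{enumerate}
\item[(a)] If $m_n\to\infty$, then $P(X_1^{(n)}=X_0^{(n)})\to0$.
\item[(b)] If $m_n$ is bounded, then every XS sequence of Boolean functions satisfies $\Var f_n\to0$.
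\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $n$.

(a) Let $q(x)=D_{a[1]}(x)$ for $x\in\{0,1\}^V$, and let $k_v=1-e^{-L_a}(v,v)\le1$. By Lemma~\ref{lem:one}(b), $\E q(X_0)=\frac\sigma4\sum_vk_v\ge m/16$. Changing $x(v)$ changes $q(x)$ by at most $k_v$, so the Efron--Stein inequality gives $\Var q(X_0)\le\frac\sigma4\sum_vk_v^2\le\E q(X_0)$. Hence $q(X_0)\to\infty$ in probability. Lemma~\ref{lem:Z} with $\phi=x$ and Chebyshev's inequality give $P(X_1=x\mid X_0=x)\le1/q(x)$, and (a) follows.

(b) Suppose that $m\le M$. Exchanging the colors if necessary, assume $p\le1/2$, so that $2p\le\sigma$. Let $H=\{v:a(v)>1\}$, and let $A$ be the set of configurations that are white on $H$. Then $\pi(A)\ge e^{-2p|H|}\ge e^{-M}$. The process leaves $x\in A$ at rate at most $\sum_{v\notin H}x(v)a(v)$, and the mean of this sum given $A$ is at most $M$. So $P(X_t\ne X_0\mid X_0\in A)\le Mt$. A Boolean function satisfies $|f-\E f|\ge\Var f$ everywhere. Therefore
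\[
\Var f\le\E\bigl[|f-e^{-t\Delta_a}f|\bigm|A\bigr]+\E\bigl[|e^{-t\Delta_a}f-\E f|\bigm|A\bigr]\le Mt+e^M\cC_a(f,2t)^{1/2}.
\]
Let $n\to\infty$ and then $t\to0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proof}

Write $\Theta_n=\Theta_{a_n,b_n}$. The relation $(a_n)\preceq(b_n)$ fails exactly when there are $\delta\in(0,1]$, a subsequence, and times $t_n$ such that, along this subsequence,
\begin{equation}\label{eq:fail}
t_n\to0\qquad\text{and}\qquad\Theta_n(t_n)\ge\delta.
\end{equation}
It is enough to construct counterexamples along a subsequence, since we may set $f_n=0$ for all other $n$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Sufficiency.} Suppose first that $(a_n)\preceq(b_n)$. Let $f_n$ be Boolean, fix $s>0$, and put $g_n=e^{-s\Delta_{b_n}}f_n$. Then $g_n$ takes values in $[0,1]$, and by the spectral theorem,
\[
\cE_{b_n}(g_n)\le1/s,\qquad\|f_n-g_n\|^2\le\cN_{b_n}(f_n,s).
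\]
By Proposition~\ref{prop:upper}, $(g_n)$ is XStable for $(a_n)$. Moreover,
\[
\cN_{a_n}(f_n,t)\le2\cN_{a_n}(g_n,t)+2\cN_{b_n}(f_n,s).
\]
If $(f_n)$ is XStable for $(b_n)$, we let $n\to\infty$, then $t\to0$ and then $s\to0$, and find that $(f_n)$ is XStable for $(a_n)$. If instead $(f_n)$ is XS for $(a_n)$, we take $s=1$. Lemma~\ref{lem:orth} then gives $\cC_{b_n}(f_n,1)=\Cov(f_n,g_n)\to0$.

Now assume only the condition in (b), and let $(f_n)$ be XS for $(a_n)$. Every subsequence has a further subsequence on which $m_n$ tends to infinity or is bounded. On it, $\cC_{b_n}(f_n,1)\to0$, by the previous paragraph in the first case and by Lemma~\ref{lem:active}(b) in the second. So $(f_n)$ is XS for $(b_n)$.

\emph{Necessity in (a).} Assume~\eqref{eq:fail}, and let $\eta=\delta^2/440$. Proposition~\ref{prop:lower} gives functions $g_n$ with values in $[0,1]$ such that
\begin{equation}\label{eq:g}
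\cE_{b_n}(g_n)\le1,\qquad\cN_{a_n}(g_n,t_n)\ge\eta.
\end{equation}
By~\eqref{eq:level}, the set $J_n$ of levels $r\in[0,1]$ with $\cN_{a_n}(\one_{g_n>r},t_n)\ge\eta/2$ has measure at least $\eta/2$. Lemma~\ref{lem:level} gives $r_n\in J_n$ such that $(\one_{g_n>r_n})$ is XStable for $(b_n)$. As $t_n\to0$, this sequence is not XStable for $(a_n)$.

\emph{Necessity in (b).} Assume that~\eqref{eq:fail} holds along a subsequence with $m_n\to\infty$, and take $g_n$ as in~\eqref{eq:g}. The function $u_n=(I-e^{-t_n\Delta_{a_n}})g_n$ has mean zero and values in $[-1,1]$. It satisfies
\begin{equation}\label{eq:u}
\Cov(u_n,g_n)\ge\eta,\qquad\cC_{a_n}(u_n,1)\le\sup_{\lambda\ge0}e^{-\lambda}(t_n\lambda)^2\le t_n^2.
\end{equation}
We round it at random. Choose the values $f_n(x)\in\{0,1\}$ independently, with means $(1+u_n(x))/2$, and let $\xi_n=f_n-(1+u_n)/2$. Write $\mathbf E$ for the expectation over this choice, and $\theta_n=P(X_1^{(n)}=X_0^{(n)})$ for the process on $a_n$. The values of $\xi_n$ are independent, centered and bounded by one, so
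\[
\mathbf E\,\cC_{a_n}(\xi_n,1)\le\mathbf E\,\langle\xi_n,e^{-\Delta_{a_n}}\xi_n\rangle\le\theta_n,\qquad
\mathbf E\,\Cov(\xi_n,g_n)^2\le\sum_x\pi(x)^2\le\theta_n.
\]
The last inequality holds because $\cC_{a_n}(\one_{\{x\}},1)\ge0$ for each $x$. By Lemma~\ref{lem:active}(a), $\theta_n\to0$. We can therefore fix $f_n$ so that $\cC_{a_n}(\xi_n,1)\to0$ and $\Cov(\xi_n,g_n)\to0$.

Since $\cC_{a_n}(\cdot,1)^{1/2}$ is a seminorm that vanishes on constants,~\eqref{eq:u} shows that $(f_n)$ is XS for $(a_n)$. It also shows that $\liminf_n\Cov(f_n,g_n)\ge\eta/2$. By~\eqref{eq:g}, $(g_n)$ is XStable for $(b_n)$. By Lemma~\ref{lem:orth}, $(f_n)$ is not XS for $(b_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general}, (ii) and (iii) are equivalent and imply (i). Suppose that (i) holds and that~\eqref{eq:fail} holds along a subsequence. By Theorem~\ref{thm:general}(b), $m_n$ is bounded on this subsequence, say by $M$. As $G_n$ is connected, $|V_n|\min(1,\alpha_n)\le M$ for large $n$, and so eventually $\alpha_n<1$. At most $M$ vertices have $a_n(v)>1$, and the edges among them have total rate at most $M^2$. The other edges have total rate at most $M$. By Lemma~\ref{lem:one}(a), $\Theta_n(t_n)\le t_n(M+M^2)\to0$, a contradiction. So (i) implies (iii).

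If (iv) holds, then $\Theta_n(t)\le2Ct$, which gives (iii). Conversely, assume (iii) and $a_n(v)\le K$ for all $n$ and $v$. Choose $0<t\le1/(2K)$ with $\sup_n\Theta_n(t)\le1$. Lemma~\ref{lem:one}(a) and (c) give (iv) with $C=2/t$.
\end{proof}

\section{Comparison with the complete graph}\label{sec:complete}

In this section $p=1/2$. We write $a(S,T)$ for the total rate between disjoint sets $S$ and $T$, and $a(\partial S)=a(S,V\setminus S)$. Note that $D_{\sk_n}(\phi)=\min_{z\in\R}\|\phi-z\|^2$. We need the following form of the discrete Cheeger inequality.

\begin{lemma}\label{lem:cheeger}
Let $\max_va(v)\le1$ and $\psi\colon V\to[0,1]$. If every subset $S$ of the support of $\psi$ satisfies $|S|\le a(\partial S)/\delta+M$, then $\|\psi\|^2\le2\delta^{-2}D_a(\psi)+2M$. When $M=0$, this holds for all $\psi\ge0$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $\{\psi^2>r\}$ and integrate over $r\in[0,1]$. This gives
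\[
\|\psi\|^2\le\frac1\delta\sum_{\{u,v\}}a(u,v)|\psi(u)^2-\psi(v)^2|+M\le\frac{\sqrt{2D_a(\psi)}}{\delta}\|\psi\|+M,
\]
and the bound follows. The last statement follows by scaling.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Let $a_n$ be the network $(G_n,\alpha_n)$.

(a) If $a_n(v)\le K$ for all $n$ and $v$, then $D_{a_n}\le2KD_{\sk_n}$, so $(a_n)\preceq(\sk_n)$. Conversely, $D_{\sk_n}(e_v)\le1$, so Lemma~\ref{lem:one}(b) gives $\Theta_{a_n,\sk_n}(t)\ge\frac14\min(1,t\max_va_n(v))$. Hence $(a_n)\preceq(\sk_n)$ fails if $\max_va_n(v)$ is unbounded. Now apply Theorem~\ref{thm:main}.

(b) By Theorem~\ref{thm:main}, each converse is equivalent to a bound $D_{\sk_n}(\phi)\le C(D_{a_n}(\phi)+1)$ for $\phi\colon V_n\to[0,1]$. Taking $\phi=\one_S$ with $|S|\le|V_n|/2$ gives $|S|/2\le C(a_n(\partial S)+1)$. This implies the stated condition, with $M=4C$ and $\delta=1/(4C)$. Conversely, assume the condition and let $z\in[0,1]$ be a median of $\phi$. Lemma~\ref{lem:cheeger}, applied to the positive and negative parts of $\phi-z$, gives $\|\phi-z\|^2\le2\delta^{-2}D_{a_n}(\phi)+4M$.
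\end{proof}

For Theorem~\ref{thm:monotone} we use a version of the partition into expanders of Oveis Gharan and Trevisan~\cite{OT}. We include a proof, which follows their ideas. For nonempty $S$, let $\beta(S)=a(\partial S)/|S|$.

\begin{lemma}\label{lem:partition}
Let $\max_va(v)\le1$, $2\le k\le|V|$ and $\eta>0$. Suppose that $V$ does not contain $k$ disjoint nonempty sets with $\beta\le2k\eta$. Then there is a partition $U_1,\dots,U_j$ of $V$, with $j<k$, such that
\[
\sum_{i=1}^j\min_{z\in\R}\sum_{v\in U_i}(\phi(v)-z)^2\le C\,D_a(\phi)\qquad\text{for all }\phi\colon V\to\R,
\]
where $C$ depends only on $k$ and $\eta$. In particular, $\lambda_k(a)\ge1/C$.
\end{lemma}

\begin{proof}
Let $j\le k$ be the largest number for which there are disjoint nonempty sets $S_1,\dots,S_j$ with $\beta(S_i)\le2j\eta$. Then $1\le j<k$. By shrinking $S_i$, we may assume that it minimizes $\beta$ among its nonempty subsets. If $S_i$ is split into two nonempty sets $T$ and $T'$, then
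\[
a(\partial T)=a(\partial S_i)-a(\partial T')+2a(T,T')\le\beta(S_i)|T|+2a(T,T'),
\]
and likewise for $T'$. The maximality of $j$ therefore forces
\begin{equation}\label{eq:core}
a(T,T')>\eta\min(|T|,|T'|).
\end{equation}
It also forces $\beta(T)>\eta$ for each nonempty $T$ that is disjoint from all the $S_i$.

Among the partitions with $U_i\supseteq S_i$, choose one that minimizes the total rate between different parts. Moving $T\subseteq U_i\setminus S_i$ to another part $U_l$ cannot lower this total, so $a(T,U_l)\le a(T,U_i\setminus T)$. Hence
\begin{equation}\label{eq:rest}
a(T,U_i\setminus T)\ge a(\partial T)/k\ge\eta|T|/k.
\end{equation}

Let $D_i$ be the form of $a$ restricted to $U_i$. On $U_i$, let $\psi=\phi-z$, where $z$ is a median of $\phi$ on $S_i$. By~\eqref{eq:core} and Lemma~\ref{lem:cheeger} on $S_i$, we have $\|\psi\one_{S_i}\|^2\le2\eta^{-2}D_i(\phi)$. By~\eqref{eq:rest} and Lemma~\ref{lem:cheeger} on $U_i$,
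\[
\|\psi\one_{U_i\setminus S_i}\|^2\le2k^2\eta^{-2}D_i\bigl(|\psi|\one_{U_i\setminus S_i}\bigr)\le2k^2\eta^{-2}\bigl(2D_i(\phi)+4\|\psi\one_{S_i}\|^2\bigr).
\]
Summing over $i$ proves the inequality. The functions with mean zero on every $U_i$ form a subspace of codimension $j<k$, so $\lambda_k(a)\ge1/C$ by the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
(iii)$\Rightarrow$(ii). If $k$ disjoint nonempty sets have $\beta\le\varepsilon$, then testing on the span of their indicators gives $\lambda_k\le2\varepsilon$. So Lemma~\ref{lem:partition} applies, with a fixed $\eta$, for all large $n$. Allowing empty parts, call the parts $U_{n,1},\dots,U_{n,k}$. Fix $i$, and let $c_n$ be the network with rate $1/|U_{n,i}|$ between the vertices of $U_{n,i}$ and rate zero elsewhere. Then $D_{c_n}\le CD_{a_n}$, so $(c_n)\preceq(a_n)$.

Let $(f_n)$ be monotone and XStable for $(a_n)$. By Theorem~\ref{thm:general}(a), there are positive times $t_j\downarrow0$ with $\sup_n\cN_{c_n}(f_n,t_j)\le4^{-j}$ for $j\ge1$. Let $\mathcal F_K$ be the class of monotone Boolean functions $g$, on any finite cube, for which $\sum_j2^j\cN_{\sk}(g,t_j)\le K$. Here $\sk$ is the normalized complete graph on the coordinates of $g$. If the bits outside $U_{n,i}$ are fixed at random, then by Markov's inequality the restriction of $f_n$ lies in $\mathcal F_K$ with probability at least $1-1/K$.

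Theorem~1.16 of~\cite{BGS} states that a CGXStable sequence of monotone Boolean functions is noise stable. Every sequence in $\mathcal F_K$ is CGXStable, and sequences of bounded dimension are trivially noise stable. So the class $\mathcal F_K$ is noise stable uniformly. Letting $K\to\infty$, we see that the probability that $f_n$ changes when the bits of $U_{n,i}$ are resampled with probability $\varepsilon$ tends to zero with $\varepsilon$, uniformly in $n$. Resampling the $k$ parts one after another shows that $(f_n)$ is noise stable.

(ii)$\Rightarrow$(i). Let $(f_n)$ be monotone and not XS, and put $g_n=e^{-\Delta_{a_n}}f_n$. This is an average of copies of $f_n$ with permuted coordinates, so it is monotone. Also $\cE_{a_n}(g_n)\le1$. Along a subsequence,
\[
\int_0^1\Cov(f_n,\one_{g_n>r})\,dr=\Cov(f_n,g_n)=\cC_{a_n}(f_n,1)\ge\eta>0.
\]
The integrand is at least $\eta/2$ on a set of measure at least $\eta/2$. Lemma~\ref{lem:level} thus gives a monotone XStable sequence of Boolean functions whose covariance with $f_n$ is at least $\eta/2$ along the subsequence. By (ii) it is noise stable. By Lemma~\ref{lem:orth}, $(f_n)$ is not noise sensitive.

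(i)$\Rightarrow$(iii). Suppose that (iii) fails. By Lemma~\ref{lem:partition}, there is an increasing sequence $n(w)$, $w\ge1$, such that $V_{n(w)}$ contains $k=w2^w$ disjoint nonempty sets $S_i$ with $\beta(S_i)\le k^{-6}$. Let $Y_i(x)=\sum_{v\in S_i}x(v)$, and let $y_i$ be the indicator of $Y_i\ge|S_i|/2$. The $y_i$ are independent, with means in $[1/2,3/4]$.

We first check that the $y_i$ rarely change. We have $\E(Y_i(X_0)-Y_i(X_1))^2\le2\cE_{a_n}(Y_i)\le k^{-6}|S_i|/2$. Let $r=k^{-2}|S_i|^{1/2}$. If $y_i(X_0)\ne y_i(X_1)$, then either $Y_i$ has moved by at least $r$, or $Y_i(X_0)$ is within $r$ of the half-integer $\lceil|S_i|/2\rceil-1/2$. There are at most $4r$ integers of the latter kind, and $Y_i$ takes each with probability at most $|S_i|^{-1/2}$. So
\begin{equation}\label{eq:frozen}
P\bigl(y_i(X_0)\ne y_i(X_1)\text{ for some }i\bigr)\le k\cdot5k^{-2}\to0.
\end{equation}

We now apply the tribes construction of Ben-Or and Linial~\cite{BL}. Divide the $y_i$ into $2^w$ tribes of size $w$. Let $q_j\in[2^{-w},3/4]$ be the probability that all members of tribe $j$ equal one. Retain a set of tribes with $1\le\sum q_j\le2$, and let $f_{n(w)}$ be one exactly when all members of some retained tribe equal one. Set $f_n=0$ for all other $n$. These functions are monotone, and $P(f_{n(w)}=0)=\prod(1-q_j)\in[e^{-4},e^{-1}]$. By~\eqref{eq:frozen}, the sequence is not XS.

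Finally, resample each bit with probability $\varepsilon$. The old and the new value of $y_i$ have covariance at most $(1-\varepsilon)\Var y_i$. So, given that $y_i$ was one, it remains one with probability at most $1-\varepsilon/4$. The covariance $z_j$ of the old and new indicators of tribe $j$ therefore satisfies $0\le z_j\le q_j(1-\varepsilon/4)^w$. The old and new values of $f_{n(w)}$ have covariance
\[
\prod_j\bigl((1-q_j)^2+z_j\bigr)-\prod_j(1-q_j)^2\le\sum_jz_j\le2(1-\varepsilon/4)^w\to0.
\]
Thus $(f_n)$ is noise sensitive, and (i) fails.
\end{proof}

\end{document}
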